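\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title{Noetherian Graded Algebras That Are Not Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
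We construct a noetherian Koszul domain with rational Hilbert series
whose normal words do not form a regular language, or even a
context-free language, for any finite set of homogeneous generators
and any monomial order. In characteristic different from two the
algebra can be taken Artin-Schelter Gorenstein. The obstruction comes
from periodic point modules of unbounded period.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

A long-standing problem in noncommutative ring theory is to determine
how a noetherian connected graded algebra can grow. Stephenson and
Zhang proved that the growth is subexponential \cite{SZ}. It is not
known whether the Hilbert series must be rational, nor whether the
Gelfand-Kirillov dimension must be finite and integral. The goal of
this paper is to decide, in the negative, a combinatorial statement
that would imply all of these properties.

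Following Ufnarovskij \cite{Uf}, a graded algebra is called
\emph{automaton} if its normal words form a regular language for some
choice of homogeneous generators and monomial order. The definitions
are reviewed in Section \ref{sec1}. Such an algebra has a rational
Hilbert series, and if its growth is subexponential, then its
Gelfand-Kirillov dimension is an integer. Every algebra with a finite
Gr\"obner basis is automaton. This includes PBW algebras and, by
Eisenbud, Peeva and Sturmfels \cite{EPS}, finitely generated
commutative graded algebras over an infinite field. Iyudu and Shkarin
found a quadratic automaton algebra with no finite Gr\"obner basis
\cite{IS}. Finitely presented graded algebras that are not automaton
are provided by Shearer \cite{Sh} and, with linear growth in positive
characteristic, by Piontkovski \cite{Pi}. Those examples are
recognized by their irrational Hilbert series, a test that no
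noetherian graded algebra is known to fail. This leaves the question
whether every noetherian connected graded algebra is automaton.

\begin{theorem}
\label{thm0.1}
Over every algebraically closed field $k$ there is a connected graded
algebra $B$ with the following properties.
\begin{enumerate}
\item[(a)]
$B$ is a left and right noetherian Koszul domain. Its Hilbert series is
rational and $\GKdim B=5$.
\item[(b)]
If $\ch k\neq 2$, then $B$ is Artin-Schelter Gorenstein.
\item[(c)]
For every finite set of homogeneous generators and every monomial
order, the language of normal words of $B$ is not context-free, and the
associated monomial algebra satisfies no polynomial identity. In
particular, $B$ is not automaton.
\item[(d)]
Part \textup{(c)} also holds for every Veronese subring of $B$, and for
every finitely generated connected graded algebra of subexponential
growth that has $B$ as a graded factor ring.
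\end{enumerate}
\end{theorem}

The algebra $B$ is a twisted homogeneous coordinate ring of a surface.
Noetherian rings of this kind with Gelfand-Kirillov dimension five were
discovered by Artin and Van den Bergh \cite{AV}. Parts (a) and (b) are
proved by standard methods; for Koszulness we adapt the kernel bundle
technique used for abelian varieties by Kempf \cite{Km} and Pareschi
\cite{Pa}. The new assertions are (c) and (d).

Theorem \ref{thm0.1} does not settle the rationality problem itself. It
shows that the problem cannot be solved in general by finding regular,
or context-free, Gr\"obner normal forms on homogeneous generators. We
also leave the following questions open.
\begin{enumerate}
\item[(a)]
Is every noetherian Artin-Schelter regular algebra automaton?
\item[(b)]
Is there an example as in Theorem \ref{thm0.1} of smaller
Gelfand-Kirillov dimension?
\item[(c)]
Can the normal words of $B$ form a regular language if inhomogeneous
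generators are allowed?
\end{enumerate}

Since the Hilbert series of $B$ is rational, we need a different
obstruction, one that treats all generators and orders at once. We
evaluate words along the orbits of an automorphism, as in the theory of
point modules of Artin, Tate and Van den Bergh \cite{ATV}. A set of
words is \emph{bounded} if it lies in $w_1^*\cdots w_h^*$ for some words
$w_1,\dots,w_h$. The normal words of an automaton algebra of
subexponential growth form a bounded set.

\begin{theorem}
\label{thm0.2}
Let $A$ be a connected graded algebra whose normal words form a bounded
set, for some finite set of homogeneous generators and some monomial
order. Then there is an integer $e\geq 1$ with the following property.
For every base point free homomorphism $\varphi:A\to B(X,\cL,\sigma)$
there is an element $c\in A_e$ such that
\begin{enumerate}
\item[(a)]
$\varphi(c)\neq 0$, and
\item[(b)]
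if $\varphi(c)$ vanishes at a periodic point of $\sigma$ whose period
is prime to $e$, then it vanishes on the whole orbit of that point.
\end{enumerate}
\end{theorem}

Over the algebraic closure of a finite field all points are periodic,
and for generators of degree one the method applies to varieties of any
dimension.

\begin{proposition}
\label{prop0.3}
Let $X$ be a normal projective variety over the algebraic closure of a
finite field, let $\sigma$ be an automorphism of $X$, and let $\cL$ be
very ample and $\sigma$-ample. Suppose that the normal words of
$B(X,\cL,\sigma)$ form a context-free language for some finite set of
generators of degree one and some monomial order. Then $\sigma$ has
finite order.
\end{proposition}

The paper is organized as follows. Section \ref{sec1} collects
definitions and known results. In Section \ref{sec2} we prove Theorem
\ref{thm0.2} and Proposition \ref{prop0.3}. The algebra $B$ is
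constructed in Section \ref{sec3}, and the proof of Theorem
\ref{thm0.1} is completed in Section \ref{sec4}.

\section{Definitions}
\label{sec1}

We fix an algebraically closed field $k$. Varieties are integral and
points are closed. A graded algebra $A=\bigoplus_{n\geq 0}A_n$ is
\emph{connected} if $A_0=k$. A finitely generated connected graded
algebra has \emph{subexponential growth} if
$\limsup_n(\dim A_n)^{1/n}\leq 1$. It is \emph{Koszul} if the right
module $k=A/A_{\geq 1}$ has a graded free resolution whose $i$th term is
generated in degree $i$. It is \emph{Artin-Schelter Gorenstein} if, on
each side, $A$ has finite injective dimension $d$ and $\Ext^i_A(k,A)$ is
zero for $i\neq d$ and one-dimensional for $i=d$.

\begin{definition}
\label{defn1.1}
A \emph{marking} of a connected graded algebra $A$ consists of
\begin{enumerate}
\item[(a)]
a finite alphabet $\cA$ whose letters have positive degrees, with a
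surjective graded homomorphism $k\langle\cA\rangle\to A$, and
\item[(b)]
a total order on the words of each fixed degree, such that $u<v$
implies $aub<avb$ for all words $a,b$.
\end{enumerate}
A word is \emph{normal} if its image in $A$ is not a linear combination
of the images of smaller words of the same degree. The algebra $A$ is
\emph{automaton} if, for some marking, the normal words form a regular
language.
\end{definition}

Every monomial order restricts to an order as in (b). Since the
relations are homogeneous, the normal words above are then the usual
ones from the theory of Gr\"obner bases. The normal words form a basis
of $A$, and a subword of a normal word is normal. So they also form a
basis of the \emph{associated monomial algebra}, the factor ring of
$k\langle\cA\rangle$ by the span of the words that are not normal.

For a word $w$ let $w^*=\{w^a\mid a\geq 0\}$. A set of words is
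\emph{bounded} if it is contained in $w_1^*\cdots w_h^*$ for some
nonempty words $w_1,\dots,w_h$, not necessarily distinct.

\begin{lemma}
\label{lem1.2}
Let $N$ be the set of normal words for a marking of $A$. Then $N$ is
bounded in each of the following cases.
\begin{enumerate}
\item[(a)]
$A$ has subexponential growth and $N$ is context-free (for example,
regular).
\item[(b)]
The associated monomial algebra satisfies a polynomial identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If all letters have degree at most $D$, then $N$ contains at most
$\dim A_{\leq Dn}$ words of length at most $n$. Thus the language $N$
has subexponential growth. A context-free language of subexponential
growth is bounded \cite{BG}; see also \cite{In}.

(b) By Shirshov's height theorem \cite{Shi} there are nonempty words
$y_1,\dots,y_s$ and an integer $h$ such that the monomial algebra is
spanned by the words $y_{i_1}^{a_1}\cdots y_{i_h}^{a_h}$. In that
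algebra each word is either zero or a member of the basis $N$. So every
normal word is one of these words, and
$N\subseteq(y_1^*\cdots y_s^*)^h$.
\end{proof}

Let $X$ be a projective variety with an automorphism $\sigma$ and a line
bundle $\cL$. Put $\cL_0=\cO_X$ and
$$\cL_n=\cL\otimes\sigma^*\cL\otimes\cdots\otimes(\sigma^{n-1})^*\cL
\qquad(n\geq 1).$$
The \emph{twisted homogeneous coordinate ring} \cite{ATV,AV} is
$$B(X,\cL,\sigma)=\bigoplus_{n\geq 0}H^0(X,\cL_n),\qquad
ab=a\otimes(\sigma^{\deg a})^*b.$$
It is a domain because $X$ is integral. The maps $(\sigma^{1-n})^*$ in
degree $n$ identify its opposite ring with $B(X,\cL,\sigma^{-1})$. The
bundle $\cL$ is \emph{$\sigma$-ample} if, for every coherent sheaf
$\cF$, we have $H^i(X,\cF\otimes\cL_n)=0$ for $i>0$ and $n\gg 0$. We
write $\Num(X)$ for the group of line bundles modulo numerical
equivalence.

\begin{theorem}
\label{thm1.3}
Let $B=B(X,\cL,\sigma)$.
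\begin{enumerate}
\item[(a)]
\cite[Theorem 1.3]{Ke}
If $\cL$ is ample and $\sigma$ acts unipotently on $\Num(X)$, then $\cL$
is $\sigma$-ample.
\item[(b)]
\cite[Theorems 1.3 and 1.4]{AV}
If $\cL$ is $\sigma$-ample, then $B$ is finitely generated and right
noetherian. The functor
$\cF\mapsto\bigoplus_{n\geq 0}H^0(X,\cF\otimes\cL_n)$ induces an
equivalence from coherent sheaves to finitely generated graded right
$B$-modules modulo finite dimensional ones.
\item[(c)]
\cite[Theorem 7.3]{Ye}
If $\cL$ is $\sigma$-ample, then $B$ has a balanced dualizing complex.
\end{enumerate}
\end{theorem}

\begin{definition}
\label{defn1.4}
A graded homomorphism $\varphi:A\to B(X,\cL,\sigma)$ is \emph{base point
free} if, for every $p\in X$, there are homogeneous elements $a\in A$ of
arbitrarily large degree such that the section $\varphi(a)$ does not
vanish at $p$.
\end{definition}

\section{Normal words and periodic points}
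\label{sec2}

Fix a marking of $A$ and a graded homomorphism
$\varphi:A\to B(X,\cL,\sigma)$. We say that a word $w$ \emph{survives}
at $p\in X$ if the section $\varphi(w)$ does not vanish at $p$. The
formula for the product gives
\begin{equation}
\label{E2.0.1}
uv\text{ survives at }p\iff
u\text{ survives at }p\text{ and }v\text{ survives at }
\sigma^{\deg u}(p).
\tag{E2.0.1}
\end{equation}
A word is \emph{least} at $p$ if it survives at $p$ and no smaller word
of the same degree does. There is at most one such word in each degree.
Since the words of degree $n$ span $A_n$, a base point free $\varphi$
has least words of arbitrarily large degree at every point.

\begin{lemma}
\label{lem2.1}
Let $w$ be least at $p$.
\begin{enumerate}
\item[(a)]
$w$ is a normal word of $A$.
\item[(b)]
If $w=uvu'$, then $v$ is least at $\sigma^{\deg u}(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image under $\varphi$ of a linear combination of smaller words
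of the same degree vanishes at $p$, while $\varphi(w)$ does not.

(b) Put $q=\sigma^{\deg u}(p)$. By \eqref{E2.0.1}, $v$ survives at $q$.
Suppose that a word $v'<v$ of the same degree also survives at $q$. Then
$uv'u'$ survives at $p$, again by \eqref{E2.0.1}. Since $uv'u'<w$, this
is a contradiction.
\end{proof}

\begin{lemma}
\label{lem2.2}
Suppose that $\varphi$ is base point free and that all normal words lie
in $w_1^*\cdots w_h^*$. Let $e$ be a positive common multiple of the
degrees of the $w_i$. Let $p$ be a periodic point whose period $r$ is
prime to $e$. Then there is a single word of degree $e$ that is least at
every point of the orbit of $p$.
\end{lemma}

\begin{proof}
Choose a word $w$ that is least at $p$ and has degree at least $hre$. By
Lemma \ref{lem2.1}(a) we can write $w=w_1^{a_1}\cdots w_h^{a_h}$. One of
the factors $w_i^{a_i}$ has degree at least $re$. Put
$v=w_i^{e/\deg w_i}$. Then $\deg v=e$ and $w=uv^ru'$ for some words $u$
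and $u'$. Applying Lemma \ref{lem2.1}(b) to each of the $r$ copies of
$v$, we find that $v$ is least at the points
$$\sigma^{\deg u+je}(p),\qquad 0\leq j<r.$$
As $e$ is prime to $r$, these are all the points of the orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Take $w_1,\dots,w_h$ and $e$ as in Lemma \ref{lem2.2}. They do not depend
on $\varphi$. At any point, a least word of degree at least $he$ has a
subword of degree $e$, as in the preceding proof. That subword has
nonzero image under $\varphi$. So there is a smallest word $c$ of degree
$e$ with $\varphi(c)\neq 0$, and (a) holds.

Let $p$ be a zero of $\varphi(c)$ whose period is prime to $e$, and let
$v$ be the word given by Lemma \ref{lem2.2}. Since $v$ survives at $p$
and $c$ does not, we have $v\neq c$ and $\varphi(v)\neq 0$. Hence $c<v$.
But $v$ is least at each point of the orbit of $p$, so $c$ survives at
none of these points. This proves (b).
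\end{proof}

When all letters have degree one, no restriction on the period is
needed.

\begin{proof}[Proof of Proposition \ref{prop0.3}]
The ring $B(X,\cL,\sigma)$ is right noetherian by Theorem
\ref{thm1.3}(b), so it has subexponential growth \cite{SZ}. By Lemma
\ref{lem1.2}(a) its normal words lie in some $w_1^*\cdots w_h^*$. Let
$e$ be a positive common multiple of the lengths of the $w_i$. We take
$\varphi$ to be the identity. Since each $\cL_n$ is globally generated,
there is a least word of every length at every point.

Let $x(p)$ be the least letter at $p$, and put $x_j=x(\sigma^j(p))$. By
Lemma \ref{lem2.1}, the least word of length $n$ at $p$ is
$x_0x_1\cdots x_{n-1}$, and this word is normal. The data $X,\sigma,p$
are defined over a finite field, so $p$ has some finite period $r$. For
$n\geq h(r+e)$, the word $x_0\cdots x_{n-1}$ contains a power of some
$w_i$ of length at least $r+e$. Thus $x_{j+e}=x_j$ for $r$ consecutive
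values of $j$, and therefore for all $j$. We have shown that
$x(\sigma^e(p))=x(p)$ for all $p\in X$.

Let $z$ be the smallest letter that is a nonzero section of $\cL$, and
let $D$ be its divisor. A point $p$ lies in $\Supp D$ if and only if
$x(p)\neq z$. So $\sigma^e$ preserves $\Supp D$, and a positive power
$\rho$ of $\sigma$ preserves each of its components. As $X$ is normal,
$\rho^*D=D$ and $\rho^*\cL\cong\cL$. In the embedding given by $\cL$,
the map $\rho$ is therefore the restriction of a projective linear
transformation. That transformation is defined over a finite field, so
it has finite order.
\end{proof}

\section{The algebra $B$}
\label{sec3}

Let $E$ be an elliptic curve over $k$ and let
$$\tilde\sigma:E\times E\to E\times E,\qquad (x,y)\mapsto(x+y,y).$$
If $\ch k\neq 2$, let $X=(E\times E)/\{\pm1\}$ and let
$\pi:E\times E\to X$ be the quotient map. If $\ch k=2$, let
$X=E\times E$ and let $\pi$ be the identity. In both cases
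$\tilde\sigma$ induces an automorphism $\sigma$ of $X$.

We use the following standard facts. In the first case $X$ has sixteen
ordinary double points and its minimal resolution is a K3 surface, so
$\omega_X\cong\cO_X$ and $H^1(X,\cO_X)=0$. In both cases
$\chi(\cN)=\chi(\cO_X)+\frac12(\cN\cdot\cN)$ for every line bundle
$\cN$, and
\begin{equation}
\label{E3.0.1}
H^1(X,\cN)=H^2(X,\cN)=0\quad\text{if $\cN$ is ample.}
\tag{E3.0.1}
\end{equation}
Indeed, \eqref{E3.0.1} holds on an abelian surface
\cite[Section 16]{Mu2}, and $\cN$ is a direct summand of
$\pi_*\pi^*\cN$.

Fix a very ample line bundle $\cH$ on $X$ and write
$\cH_{[i]}=(\sigma^i)^*\cH$. Choose $m\geq 3$ so large that
$\cH_{[1]}^{m-2}\otimes\cH^{-8}$ is ample. Pulling back by $\sigma^i$
shows that
\begin{equation}
\label{E3.0.2}
\cH_{[i+1]}^{m-2}\otimes\cH_{[i]}^{-8}\text{ is ample for all }i.
\tag{E3.0.2}
\end{equation}
For the rest of the paper we set
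$$\cL=\cH^m\qquad\text{and}\qquad B=B(X,\cL,\sigma).$$
Let $F$ be the common numerical class of the curves $E\times\{y\}$, and
put
$$\delta=\pi^*\cL\cdot F>0.$$

\begin{lemma}
\label{lem3.1}
The algebra $B$ is a left and right noetherian domain. For $n\geq1$,
$\dim B_n$ is given by a polynomial in $n$ of degree four. Consequently
the Hilbert series of $B$ is rational and $\GKdim B=5$.
\end{lemma}

\begin{proof}
Let $\nu(x,y)=(y,0)$, so that $\tilde\sigma^n=1+n\nu$. Let
$N\in\Num(E\times E)$. By the theorem of the cube \cite[Section 6]{Mu2},
the class $f^*N$ depends quadratically on the endomorphism $f$. Thus
\begin{equation}
\label{E3.1.1}
(\tilde\sigma^n)^*N=N+nN'+n^2\nu^*N
\tag{E3.1.1}
\end{equation}
for a class $N'$ independent of $n$. It follows that
$(\tilde\sigma^*-1)^3=0$. Since $\pi^*$ is injective on $\Num(X)$, both
$\sigma$ and $\sigma^{-1}$ act unipotently on $\Num(X)$. By Theorem
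\ref{thm1.3}(a,b), the domain $B$ and its opposite ring are right
noetherian.

Now take $N=\pi^*\cL$. Then $\nu^*N=\delta F$. By \eqref{E3.1.1},
$g(n)=N\cdot(\tilde\sigma^n)^*N$ is a quadratic polynomial with leading
coefficient $\delta^2$. For $n\geq1$ the bundle $\cL_n$ is ample, so
$$\dim B_n=\chi(\cL_n)
=\chi(\cO_X)+\frac{1}{2\deg\pi}\sum_{0\leq i,j<n}g(|i-j|).$$
The right-hand side is a polynomial in $n$ of degree four.
\end{proof}

We can now apply the obstruction of Section \ref{sec2}.

\begin{theorem}
\label{thm3.2}
Let $A$ be a connected graded algebra that admits a base point free
homomorphism $\varphi:A\to B$. Then no marking of $A$ has a bounded set
of normal words.
\end{theorem}

\begin{proof}
Assume that some marking does, and let $e$ and $c$ be as in Theorem
\ref{thm0.2}. Then $s=\pi^*\varphi(c)$ is a nonzero section of
$\pi^*\cL_e$, so it vanishes identically on only finitely many of the
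curves $E\times\{y\}$. For every prime $\ell\neq\ch k$ the curve $E$ has
a point of order $\ell$. We may therefore choose a prime $\ell>e\delta$
and a point $y$ of order $\ell$ such that $s$ is not identically zero on
$E\times\{y\}$.

The automorphism $\tilde\sigma$ preserves this curve, so $\pi^*\cL_e$
has degree $e\delta$ on it. Hence $s$ has at least one zero and at most
$e\delta$ zeros there. Let $(x,y)$ be one of them. The point $\pi(x,y)$
is fixed by $\sigma^\ell$, so its period is prime to $e$. By Theorem
\ref{thm0.2}(b), $s$ vanishes at the $\ell$ distinct points
$$(x+jy,\,y),\qquad 0\leq j<\ell.$$
This contradicts $\ell>e\delta$.
\end{proof}

\section{Homological properties of $B$}
\label{sec4}

It remains to prove that $B$ is Koszul, and that it is Gorenstein when
$\ch k\neq2$. All sheaf cohomology in this section is taken on $X$.

A vector bundle $\cF$ is \emph{$\cH$-regular} if
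$H^1(\cF\otimes\cH^{-1})=H^2(\cF\otimes\cH^{-2})=0$. By the theorem of
Castelnuovo and Mumford \cite[Lecture 14]{Mu1}, such a bundle is
globally generated. Moreover, for all $j\geq0$ the higher cohomology of
$\cF\otimes\cH^j$ vanishes and the map
$H^0(\cF)\otimes H^0(\cH^j)\to H^0(\cF\otimes\cH^j)$ is surjective. For a
globally generated vector bundle $\cF$, define the vector bundle
$\cM(\cF)$ by the exact sequence
\begin{equation}
\label{E4.0.1}
0\to\cM(\cF)\to H^0(\cF)\otimes\cO_X\to\cF\to0.
\tag{E4.0.1}
\end{equation}
The next lemma uses only that $\cH$ is very ample, so it applies to each
$\cH_{[i]}$ as well.

\begin{lemma}
\label{lem4.1}
Let $\cF$ be an $\cH$-regular vector bundle.
\begin{enumerate}
\item[(a)]
$\cM(\cF)\otimes\cH^3$ is $\cH$-regular.
\item[(b)]
If $\cN$ is a line bundle such that $\cN\otimes\cH^{-5}$ is ample, then
$H^i(\cF\otimes\cN)=0$ for $i>0$.
\end{enumerate}
\end{lemma}

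\begin{proof}
(a) Tensor \eqref{E4.0.1} with $\cH^2$. The resulting surjection is onto
on global sections, and $H^1(\cH^2)=0$ by \eqref{E3.0.1}. So
$H^1(\cM(\cF)\otimes\cH^2)=0$. Next tensor \eqref{E4.0.1} with $\cH$.
Since $H^1(\cF\otimes\cH)=H^2(\cH)=0$, we get
$H^2(\cM(\cF)\otimes\cH)=0$.

(b) By \eqref{E3.0.1}, the line bundle $\cG=\cN\otimes\cH^{-3}$ is
$\cH$-regular. Tensoring the sequence \eqref{E4.0.1} for $\cG$ with
$\cF\otimes\cH^3$ gives
$$0\to\cF\otimes\cM(\cG)\otimes\cH^3\to
H^0(\cG)\otimes\cF\otimes\cH^3\to\cF\otimes\cN\to0.$$
The middle term has no higher cohomology. Hence $H^2(\cF\otimes\cN)=0$
and
$$H^1(\cF\otimes\cN)\cong H^2(\cF\otimes\cM(\cG)\otimes\cH^3).$$
By (a), $\cM(\cG)\otimes\cH^3$ is globally generated. So the sheaf on
the right is a quotient of a direct sum of copies of $\cF$. The functor
$H^2$ is right exact on a surface and $H^2(\cF)=0$, so the right-hand
side vanishes.
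\end{proof}

\begin{proposition}
\label{prop4.2}
The algebra $B$ is Koszul.
\end{proposition}

\begin{proof}
Write $\cL_{[i]}=(\sigma^i)^*\cL=\cH_{[i]}^m$. We define vector bundles
$$\cF_0=\cL,\qquad \cF_{i+1}=\cM(\cF_i)\otimes\cL_{[i+1]},$$
and show by induction that $\cF_i$ is $\cH_{[i]}$-regular. In particular
$\cF_i$ is globally generated, so $\cF_{i+1}$ is defined. The case $i=0$
follows from \eqref{E3.0.1} and $m\geq3$.

Assume that $\cF_i$ is $\cH_{[i]}$-regular. By Lemma \ref{lem4.1}(a), so
is $\cM(\cF_i)\otimes\cH_{[i]}^3$. Applying Lemma \ref{lem4.1}(b) to
this bundle and using \eqref{E3.0.2}, we obtain
\begin{equation}
\label{E4.2.1}
H^j\bigl(\cM(\cF_i)\otimes\cH_{[i+1]}^{m-2}\otimes\cN\bigr)=0
\quad\text{for $j>0$ and $\cN$ ample or trivial.}
\tag{E4.2.1}
\end{equation}
The choices $\cN=\cO_X$ and $\cN=\cH_{[i+1]}$ show that $\cF_{i+1}$ is
$\cH_{[i+1]}$-regular. This completes the induction.

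Define graded right $B$-modules
$$\Gamma_i=\bigoplus_{n\geq i+1}
H^0\bigl(\cF_i\otimes\cL_{[i+1]}\otimes\cdots\otimes\cL_{[n-1]}\bigr).$$
The $n$th summand has degree $n$, and for $n=i+1$ it is $H^0(\cF_i)$. An
element $b\in B$ acts in degree $n$ by
$s\mapsto s\otimes(\sigma^n)^*b$. Note that $\Gamma_0=B_{\geq1}$. Tensor
the sequence \eqref{E4.0.1} for $\cF_i$ with
$$\cL_{[i+1]}\otimes\cdots\otimes\cL_{[n-1]}
=(\sigma^{i+1})^*\cL_{n-i-1}$$
and take global sections. Summing over $n\geq i+1$ gives a sequence of
graded right modules
$$0\to\Gamma_{i+1}\to H^0(\cF_i)\otimes B(-i-1)\to\Gamma_i\to0.$$
It is exact in degree $i+1$, where the map to $\Gamma_i$ is an
isomorphism. It is exact in higher degrees by \eqref{E4.2.1}. Splicing
these sequences produces a free resolution of $k$ whose $i$th term is
generated in degree $i$.
\end{proof}

\begin{proposition}
\label{prop4.3}
If $\ch k\neq2$, then $B$ is Artin-Schelter Gorenstein of injective
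dimension three.
\end{proposition}

\begin{proof}
Let $\fm=B_{\geq1}$. By Theorem \ref{thm1.3}(c), $B$ has a balanced
dualizing complex $R$. We use the following properties of such a complex
\cite{Ye,VdB}. It has finite injective dimension on each side, it is the
graded $k$-dual of $\mathrm{R}\Gamma_\fm(B)$, and for every finitely
generated graded module $M$ the group $\Ext^{-i}_B(M,R)$ is the graded
dual of $H^i_\fm(M)$. It therefore suffices to show that $R\cong B[3]$
on each side.

For $n>0$ put $\cL_{-n}=(\sigma^{-n})^*\cL_n^{-1}$. By Theorem
\ref{thm1.3}(b) and the comparison between local cohomology and the
cohomology of a noncommutative projective scheme
\cite[Proposition 7.2]{AZ}, the modules $H^0_\fm(B)$ and $H^1_\fm(B)$
are the kernel and the cokernel of
$B\to\bigoplus_{n\in\mathbb Z}H^0(\cL_n)$, and
$$H^{i+1}_\fm(B)=\bigoplus_{n\in\mathbb Z}H^i(\cL_n)\qquad(i\geq1)$$
as right modules. Recall that $\omega_X\cong\cO_X$ and $H^1(\cO_X)=0$.
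Serre duality and \eqref{E3.0.1} then give $H^i_\fm(B)=0$ for $i\neq3$.
They also identify the graded dual of $H^3_\fm(B)$ with
$$\bigoplus_{n\geq0}H^0\bigl((\sigma^{-n})^*\cL_n\bigr).$$
An element $b\in B_r$ acts on this left module by
$$b\cdot(\sigma^{-n})^*a=(\sigma^{-n-r})^*b\otimes(\sigma^{-n})^*a
=(\sigma^{-n-r})^*(ba)\qquad(a\in B_n).$$
So $R\cong B[3]$ as a complex of left modules. The same argument applies
to the opposite ring $B(X,\cL,\sigma^{-1})$ and gives the assertion on
the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
(a) This follows from Lemma \ref{lem3.1} and Proposition \ref{prop4.2}.

(b) This is Proposition \ref{prop4.3}.

(c,d) Every $\cL_n$ with $n\geq0$ is globally generated. So the identity
of $B$, any graded surjection onto $B$, and the inclusion of a Veronese
subring are all base point free. Here a Veronese subring is given the
grading inherited from $B$; rescaling the degrees does not change its
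markings or normal words. By Theorem \ref{thm3.2}, none of these
algebras has a marking with a bounded set of normal words. They all have
subexponential growth, so the assertions follow from Lemma \ref{lem1.2}.
\end{proof}

\begin{remark}
\label{rem4.4}
Parts (a), (c) and (d) of Theorem \ref{thm0.1} hold over an arbitrary
field. Their proofs work with $X=E\times E$ in every characteristic, and
$E$ and $\cH$ can be chosen over the given field. The properties in (a)
descend from the algebraic closure, and the normal words of a marking
are unchanged by extension of scalars.
\end{remark}

\end{document}
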